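\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\title{Inverse scattering for discrete Schr\"odinger operators\\ on $\mathbb{Z}^d$ with matrix potentials of power decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}[theo]{Definition}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Xx}{{\cal X}}
\newcommand{\Yy}{{\cal Y}}
\newcommand{\Zz}{{\cal Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\pf}{\noindent{\bf Proof.} }
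\newcommand{\epf}{\hfill$\Box$\par\vspace{.2cm}}

\begin{document}

\maketitle

\begin{abstract}
The scattering operator of a matrix Schr\"odinger operator on $\ZM^d$, $d\geq 2$, is shown to determine the potential whenever the latter is summable or decays like $|n|^{-\alpha}$ with $\alpha>\max\{2,\frac{d+1}{2}\}$. Neither smallness nor bound state data are needed. For $d\geq 3$ the scattering matrix at a single energy, the band center, suffices, and the potential depends on it in a Lipschitz continuous way. At this energy the Schr\"odinger equation is an evolution equation along the diagonal of the lattice. It has Jost solutions that vanish on half-spaces, and these lead to an explicit recursion for the potential.
\end{abstract}

\section{Introduction}

This article treats the inverse scattering problem for $H=H_0+V$ on $\ell^2(\ZM^d,\CM^L)$, where $d\geq 2$, $L\in\NM$,
$$
H_0u(n)=\sum_{|m-n|=1}u(m),\qquad Vu(n)=V(n)u(n),
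$$
and each $V(n)$ is a self-adjoint element of $\Mm=\CM^{L\times L}$. The question is whether the scattering data determine $V$. On $\RM^d$ this is settled by a high energy limit, which is not available for a bounded operator. The answer obtained below is affirmative if
\begin{equation}\label{decay}
\sum_n|V(n)|<\infty\qquad\mbox{or}\qquad |V(n)|\leq C(1+|n|)^{-\alpha},\quad \alpha>\max\Big\{2,\frac{d+1}{2}\Big\},
\end{equation}
where $|\cdot|$ is the operator norm on $\Mm$. In dimensions two and three, any $\alpha>2$ is thus allowed.

Both conditions are instances of one hypothesis. Let us use the coordinates $x=(n_1,\ldots,n_{d-1})$ and $k=n_1+\ldots+n_d$. A function $f:\ZM^d\to\Mm$ is then a sequence of layers $f_k:\ZM^{d-1}\to\Mm$, with Fourier series $\widehat f_k(\theta)=\sum_xe^{-\imath\theta\cdot x}f_k(x)$. The torus $\TM=\RM/2\pi\ZM$ and its powers carry the normalized Haar measure. Fix $r\in(2,\infty)$, with dual exponent $r'$, and set
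$$
\|f\|=\sum_{k\in\ZM}\|f_k\|_\Bb,\qquad
\|g\|_\Bb=\begin{cases}\sum_x|g(x)|, & d=2,\\ \|\widehat g\|_{L^r(\TM^{d-1})}, & d\geq 3.\end{cases}
$$
These norms define Banach spaces $\Xx$ and $\Bb$. The standing hypothesis is $V\in\Xx$. It follows from \eqref{decay} if $r$ is close enough to $2$. This is clear for summable $V$. In the remaining case $d\geq3$, and the Hausdorff--Young inequality gives $\|V_k\|_\Bb\leq C(1+|k|)^{(d-1)/r'-\alpha}$.

For $\xi=(\theta,\varphi)\in\TM^{d-1}\times\TM$, the plane wave $e_\xi(x,k)=e^{\imath(\theta\cdot x+\varphi k)}\one$ satisfies $H_0e_\xi=p(\xi)e_\xi$ with
$$
p(\xi)=t(\theta)e^{\imath\varphi}+\overline{t(\theta)}e^{-\imath\varphi},\qquad t(\theta)=1+\sum_{j=1}^{d-1}e^{\imath\theta_j}.
$$
Let $E\in\RM$. For $\theta$ in the set of open channels $O_E=\{2|t|>|E|\}$, the equation $p(\theta,\varphi)=E$ has the two solutions $e^{\imath\varphi}=\zeta_\pm(\theta)$, where
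\begin{equation}\label{zeta}
\zeta_\pm=\frac{E\mp\imath w_E}{2t},\qquad w_E=\big|4|t|^2-E^2\big|^{1/2}.
\end{equation}
Denote by $\Sigma_E\subset\{p=E\}$ the union of these two graphs, and equip each with the measure $d\mu_E=d\theta/(2\pi w_E)$, so that $d\xi=d\mu_E\,dE$. All energies in $(-2d,2d)$ will be called admissible, with the exception of $E=0$ when $d=2$. For admissible $E$, the measure $\mu_E$ is finite and the resolvent $R_E=(H_0-E-\imath0)^{-1}$ is defined on $\Xx$, see Section~\ref{sec-S}.

\begin{defini}\label{def-S}
Let $E$ be admissible and such that $1+VR_E$ is invertible on $\Xx$. For $p(\xi')=E$ set $f=(1+VR_E)^{-1}Ve_{\xi'}$, so that $e_{\xi'}-R_Ef$ is the outgoing solution with incident wave $e_{\xi'}$. The scattering amplitude is
$$
A_E(\xi,\xi')=\sum_ke^{-\imath\varphi k}\widehat f_k(\theta),\qquad \xi=(\theta,\varphi)\in\Sigma_E,
$$
and the scattering matrix acts on bounded measurable $\phi:\Sigma_E\to\CM^L$ by
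$$
\Ss(E)\phi=\phi-2\pi\imath\int A_E(\cdot,\xi')\phi(\xi')\,d\mu_E(\xi').
$$
\end{defini}

By Proposition~\ref{exist}, $\Ss(E)$ exists for all admissible $E$ near $0$. Under \eqref{decay}, it is for almost all such $E$ the fiber of the scattering operator $W_+^*W_-$, where $W_\pm$ are the strong limits of $e^{\imath\tau H}e^{-\imath\tau H_0}$ as $\tau\to\pm\infty$. Objects attached to a second potential $V'$ carry a prime.

\begin{theo}[Uniqueness]\label{unique}
Let $d\geq 2$ and let $V,V'\in\Xx$ be self-adjoint.

\noindent{\rm (i)} If $\Ss(E_j)=\Ss'(E_j)$ for a sequence of admissible energies $E_j\to0$, then $V=V'$. In particular, for $d\geq 3$ the potential is determined by $\Ss(0)$ alone.

\noindent{\rm (ii)} If $V$ and $V'$ satisfy \eqref{decay} and have the same scattering operator, then $V=V'$.
\end{theo}

The proof is constructive, see Proposition~\ref{StoB} and Theorem~\ref{reconstruct}. It relies on the zero
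$$
\theta_0=\tfrac{2\pi}{d}\,(1,2,\ldots,d-1)
$$
of $t$, above which the whole circle $\{\theta_0\}\times\TM$ lies in $\{p=0\}$. For $d\geq3$, write $\|\cdot\|_r$ for the norm of $L^r(\Sigma_0,d\theta)$ and measure amplitudes at $E=0$ by
$$
[\![A]\!]=\sup_{\xi'\in\Sigma_0}\|A(\cdot,\xi')\|_r+\sum_{k\in\ZM}\Big\|\int_\TM e^{-\imath k\varphi}A(\cdot,(\theta_0,\varphi))\,d\varphi\Big\|_r .
$$

\begin{theo}[Stability]\label{stable}
Let $d\geq3$ and $\rho>0$. There is a constant $C=C(d,r,\rho)$ such that
$$
\|V-V'\|\leq C\,[\![A_0-A'_0]\!]
$$
for all self-adjoint $V,V'$ with $\|V\|,\|V'\|\leq\rho$. Conversely, the map $V\mapsto A_0$ is locally Lipschitz continuous for the same two norms.
\end{theo}

The band center plays a real role here, as Remark~\ref{center} shows. The results do not cover all short range potentials: uniqueness for $1<\alpha\leq\max\{2,\frac{d+1}{2}\}$ is not proved.

\vspace{.2cm}

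The starting point for this work is the paper \cite{BFNS} of Ballesteros, Franco C\'ordova, Naumkin and Schulz-Baldes. There, Volterra equations for Jost solutions remove the assumption of finite support from Levinson's theorem for matrix potentials on $\ZM$. That theorem extracts the number of bound states from the scattering matrix, and it was first found in a study of the uniqueness question \cite{Lev}. In one dimension, inverse scattering uses eigenvalues and norming constants as further data \cite{Bar,Tes}. Theorem~\ref{unique} shows that for $d\geq2$ the scattering matrix contains all of them. The usual obstacle to Volterra equations in higher dimension is the exponential growth of solutions in closed channels. It disappears for the diagonal direction at $E=0$, because $O_0$ has full measure.

\vspace{.2cm}

Let us now place the results in the literature. Inverse scattering on multidimensional lattices goes back to Eskina \cite{Esk}. The closest results are those of Isozaki and Korotyaev \cite{IK}, who recover a finitely supported potential from all energies, and of Isozaki and Morioka \cite{IM}, who do so from one energy. Other lattices are treated in \cite{AIM}. These works use analytic continuation of the amplitude or a boundary value problem in a finite domain, and neither tool survives under power decay. For Levinson's theorem on $\ZM^d$ see \cite{BS}, and for recent work on the direct problem with infinite support see \cite{NT,GL,CHY}. On $\RM^d$, uniqueness from high energies holds for all short range potentials \cite{Fad,EW}. At fixed energy it is known for exponential decay in $\RM^3$ \cite{Nov}, it fails for Schwartz potentials in $\RM^2$ \cite{GN}, and the problem is exponentially unstable \cite{Man,Isa}. The lattice at its band center is therefore much better behaved than the continuum.

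Several ideas are borrowed. Green functions adapted to a direction, and the linear equation linking their amplitude to the physical one, are due to Faddeev \cite{Fad}. Solutions vanishing on one side of a lattice diagonal are used in finite domains in \cite{CM,IM}. Plane wave pulses are a standard probe in inverse problems for hyperbolic equations \cite{Niz,Ste}, and layer stripping is classical in one dimension \cite{SWG}.

\vspace{.2cm}

Section~\ref{sec-J} constructs the Jost solutions and defines their asymptotic data. Section~\ref{sec-S} proves that the scattering matrix exists near the band center and determines these data. Section~\ref{sec-L} recovers the potential from them, and Section~\ref{sec-P} concludes the proofs of the two theorems. The appendix contains two estimates on the free operator and the stationary formula for the scattering operator.

\section{Jost solutions}\label{sec-J}

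\subsection{Function spaces}

For $d=2$ let $\Cc=\ell^\infty(\ZM,\Mm)$. For $d\geq3$ let $\Cc$ be the space of functions $g(x)=\int e^{\imath\theta\cdot x}d\sigma(\theta)$, with $\sigma$ a finite $\Mm$-valued measure on $\TM^{d-1}$, normed by the total variation of $\sigma$. Solutions will lie in $\Yy=\ell^\infty(\ZM,\Cc)$, a space of bounded functions on $\ZM^d$ in which plane waves have norm one.

\begin{lemma}\label{basic}
Let $V\in\Xx$. Multiplication by $V$ is a compact operator $\Yy\to\Xx$ of norm at most $\|V\|$. If a bounded sequence $u^{(j)}$ in $\Yy$ converges pointwise to $u\in\Yy$, then $Vu^{(j)}\to Vu$ in $\Xx$. In particular, $\xi\mapsto Ve_\xi\in\Xx$ is continuous.
\end{lemma}

\pf One has $\|fg\|_\Bb\leq\|f\|_\Bb\|g\|_\Cc$, by Young's inequality if $d\geq3$. This gives the norm bound. The other claims are evident for finitely supported $V$. Such $V$ are dense in $\Xx$ because $r<\infty$, and the norm bound allows one to pass to the limit.
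\epf

For a finite $\Mm$-valued measure $\sigma$ on $\TM^d$, the superposition $u=\int e_\xi\,d\sigma$ belongs to $\Yy$, and $Vu=\int Ve_\xi\,d\sigma$ as an integral in $\Xx$. All operators below commute with right multiplication by constant matrices, so they can be taken inside such integrals.

\subsection{Existence}

In terms of layers,
$$
(H_0u)_j=Tu_{j+1}+T^*u_{j-1},
$$
where $T$ is the finite difference operator on $\ZM^{d-1}$ with symbol $t$. Let $Q$ be the Fourier multiplier with the unimodular symbol $-\overline t/t$. For $d=2$ it reads $Qg(x)=-g(x-1)$. In every dimension, $Q$ is thus an isometry of $\Bb$ onto itself.

Next a bounded map $J:\Bb\to\Cc$ with $TJ=1$ and $T^*J=-Q$ is needed. For $d\geq3$ take the multiplier $1/t$. It is bounded by H\"older's inequality, since $1/t\in L^{r'}$ by Lemma~\ref{walk}. For $d=2$ take the convolution with $(-1)^{x-1}1_{\{x\geq1\}}$. Set $c=\|J\|$ and define $G:\Xx\to\Yy$ by
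\begin{equation}\label{G}
(Gf)_j=\sum_{m\geq0}JQ^mf_{j-1-2m}.
\end{equation}
The two identities for $J$ show that $H_0Gf=f$. Moreover, $G$ is causal and does not grow:
\begin{equation}\label{causal}
\|(Gf)_j\|_\Cc\leq c\sum_{l<j}\|f_l\|_\Bb .
\end{equation}

The function $\chi(x)=e^{\imath\theta_0\cdot x}$ is annihilated by $T$ and $T^*$. Hence, for each $k\in\ZM$, the free equation $H_0u=0$ has a solution supported on the layer $k$ only, namely
\begin{equation}\label{sheet}
s^k(x,j)=\chi(x)\,\delta_{j,k}\,\one,\qquad s^k=\int_\TM e^{-\imath k\varphi}e_{(\theta_0,\varphi)}\,d\varphi .
\end{equation}
Note that $\|Vs^k\|=\|V_k\|_\Bb$.

\begin{proposi}\label{jost}
For every $V\in\Xx$, the operator $1+VG$ is invertible on $\Xx$, and its inverse has norm at most $e^{c\|V\|}$. Set
$$
f^k=(1+VG)^{-1}Vs^k,\qquad u^k=s^k-Gf^k .
$$
Then $f^k=Vu^k$ and $Hu^k=0$. Furthermore, $u^k_j=0$ for $j<k$, and $u^k_k=\chi\one$.
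\end{proposi}

\pf Iterating \eqref{causal} gives
$$
\|(VG)^mf\|\leq c^m\sum_{j_m>\ldots>j_0}\|V_{j_m}\|_\Bb\cdots\|V_{j_1}\|_\Bb\|f_{j_0}\|_\Bb\leq\frac{(c\|V\|)^m}{m!}\,\|f\|,
$$
so the Neumann series converges. The Volterra equation for $f^k$ says that $f^k=Vu^k$, whence $H_0u^k=-f^k=-Vu^k$. Each term of the series for $f^k$ vanishes on the layers $j<k$. Therefore $Gf^k$ vanishes on the layers $j\leq k$.
\epf

The $u^k$ are the Jost solutions. To describe them for large $j$, consider pairs $\beta=(\beta^0,\beta^1)\in\Bb^2$ with the norm $\|\beta\|=\|\beta^0\|_\Bb+\|\beta^1\|_\Bb$. Define $I_j:\Bb\to\Bb^2$ and $\Pi_j:\Bb^2\to\Bb$ by
$$
I_{2m}g=(Q^{-m}g,0),\quad I_{2m+1}g=(0,Q^{-m}g),\quad \Pi_{2m}\beta=Q^m\beta^0,\quad \Pi_{2m+1}\beta=Q^m\beta^1 .
$$
These maps have norm one, $I_j$ is isometric, $\Pi_jI_j=1$ and $\Pi_{j-1}I_j=0$. Formula \eqref{G} becomes
\begin{equation}\label{G2}
(Gf)_j=J\,\Pi_{j-1}\sum_{l<j}I_lf_l .
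\end{equation}

\begin{defini}
The Jost data of $V\in\Xx$ are $B_k=\sum_lI_lf^k_l\in\Bb^2$, $k\in\ZM$.
\end{defini}

By \eqref{G2}, $u^k_j=-J\Pi_{j-1}B_k+o(1)$ in $\Cc$ as $j\to+\infty$. The $B_k$ thus correspond to the matrices in \cite{BFNS} that express the Jost solutions at one end of the line through those at the other end.

\section{Scattering matrix}\label{sec-S}

\subsection{Green functions near the band center}

For ${\rm Im}\,z>0$ and $t\neq0$, the equation $t\zeta+\overline t/\zeta=z$ has two roots with $|\zeta_+|<1<|\zeta_-|$. The operator $(H_0-z)^{-1}$ is a convolution, and the layers of its kernel are given by
\begin{equation}\label{res}
\widehat R_k=\frac{\zeta_\pm^k}{t(\zeta_+-\zeta_-)},\qquad \pm k\geq0 .
\end{equation}
For $z=E+\imath\epsilon$, the denominator has modulus $|z^2-4|t|^2|^{1/2}\geq w_E$. If $d\geq3$, then $1/w_E$ is bounded in $L^s$ uniformly in $E$, for every $s<2$, by Lemma~\ref{walk}. If $d=2$ and $E$ is admissible, then $1/w_E\in L^1$, because $4|t|^2-E^2$ has only simple zeros. So one can let $\epsilon\downarrow0$ by dominated convergence, and obtains a bounded operator $R_E:\Xx\to\Yy$.

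On $O_E$ the roots tend to \eqref{zeta} and the denominator to $-\imath w_E$. For $2|t|<|E|$, the matrix $(\widehat R_{j-l})_{j,l}$ is the resolvent of a self-adjoint operator at a real point outside its spectrum. Hence, almost everywhere,
\begin{equation}\label{imR}
\frac{1}{2\imath}\Big(\widehat R_k-\overline{\widehat R_{-k}}\Big)=1_{O_E}\,\frac{\zeta_+^k+\zeta_-^k}{2w_E}.
\end{equation}

Functions on $\Sigma_E$ will be viewed as pairs of functions on $\TM^{d-1}$ that vanish outside $O_E$. Restriction of the Fourier transform to $\Sigma_E$ is then the map $\Gamma_E=(\Gamma_E^+,\Gamma_E^-)$ with
$$
\Gamma_E^\pm f=1_{O_E}\sum_k\zeta_\pm^{-k}\widehat f_k .
$$
It is bounded from $\Xx$ to $\Zz_E$, where $\Zz_E=L^r(\Sigma_E,d\theta;\Mm)$ for $d\geq3$, and $\Zz_E$ consists of the bounded continuous functions $\Sigma_E\to\Mm$ for $d=2$. This includes $E=0$ in all dimensions. At that energy,
\begin{equation}\label{zeta0}
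\zeta_\pm=\pm\zeta,\qquad \zeta=-\imath|t|/t,\qquad \zeta^2=-\overline t/t .
\end{equation}

\begin{proposi}\label{green}
For admissible $E\in[-1,1]$ there are finite complex measures $\nu_E$ on $\Sigma_E$, independent of $V$, with the following properties. The map $P_E\phi=\int e_\xi\,\phi(\xi)\,d\nu_E(\xi)$ is bounded from $\Zz_E$ to $\Yy$. The convolution operators
$$
G_E=R_E+P_E\Gamma_E:\Xx\to\Yy
$$
are uniformly bounded, and their kernels converge pointwise to that of $G$ as $E\to0$. For $d\geq3$, moreover, $G_0=G$.
\end{proposi}

\pf The case $d=2$ is Lemma~\ref{plane}. For $d\geq3$, let $\nu_E$ be the restriction of $-2\pi\imath\mu_E$ to the graph of $\zeta_-$. H\"older's inequality gives $\int|\phi|\,d|\nu_E|\leq C\|\phi\|_{\Zz_E}$ uniformly in $E$, and both boundedness claims follow. On $O_E$, the $k$th layer of the kernel of $G_E$ has the Fourier series
$$
1_{\{k>0\}}\,\frac{\imath}{w_E}\,(\zeta_+^k-\zeta_-^k).
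$$
For $E=0$ this equals $t^{-1}(-\overline t/t)^m$ if $k=2m+1>0$, and it vanishes otherwise, by \eqref{zeta0}. Thus $G_0=G$. As $E\to0$, these Fourier series converge wherever $t\neq0$. They are bounded in $L^{r'}(\TM^{d-1})$, so they converge in $L^1$.
\epf

\begin{lemma}\label{converge}
Let $V\in\Xx$. For all sufficiently small admissible $E$, the operator $1+VG_E$ is invertible on $\Xx$. Its inverse converges strongly to $(1+VG)^{-1}$ as $E\to0$, with uniformly bounded norm.
\end{lemma}

\pf This is the standard argument for collectively compact families \cite{Ans}. Set $K_E=VG_E$ and $K=VG$. By Lemma~\ref{basic} and Proposition~\ref{green}, $K_Ef\to Kf$ for finitely supported $f$, and hence for all $f\in\Xx$. Since $V$ is compact, $(K-K_E)V\to0$ in norm, and so does $(K-K_E)K_E$. The identity
$$
\big(1-(1+K)^{-1}K_E\big)(1+K_E)=1+(1+K)^{-1}(K-K_E)K_E
$$
now shows that $1+K_E$ has a uniformly bounded left inverse for small $E$. This is an inverse, because $K_E$ is compact. Strong convergence follows from the resolvent identity.
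\epf

\subsection{Existence of the scattering matrix}

\begin{proposi}\label{exist}
If $V\in\Xx$ is self-adjoint, then $1+VR_E$ is invertible on $\Xx$ for all sufficiently small admissible $E$.
\end{proposi}

\pf As $VR_E$ is compact, only injectivity has to be shown. Let $f\in\Xx$ satisfy $f=-Vu$ with $u=R_Ef$.

Let us first check that $\sum_k\|\widehat f_k\|_{L^\infty}<\infty$. For $d=2$ this is clear. For $d\geq3$, fix $s\in(r',2)$ and put $\delta=1/r'-1/s>0$. Suppose that $\sum_k\|\widehat f_k\|_{L^q}<\infty$ for some $q\geq r$. By \eqref{res} and H\"older's inequality, the $\widehat u_k$ are bounded in $L^{q_1}$ with $1/q_1=1/q+1/s<1$. Young's inequality applied to $\widehat f_k=-\widehat V_k*\widehat u_k$ then improves $1/q$ to $\max\{0,1/q-\delta\}$. After finitely many steps $q=\infty$, and then the $\widehat u_k$ are bounded in $L^s$.

In either case, the following expressions converge absolutely:
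$$
\sum_k\int\widehat u_k^{\,*}\widehat f_k\,d\theta=-\sum_k\iint\widehat u_k(\theta)^*\,\widehat V_k(\theta-\theta')\,\widehat u_k(\theta')\,d\theta\,d\theta' .
$$
The right side is a self-adjoint matrix, because $\widehat V_k(\theta)^*=\widehat V_k(-\theta)$. By \eqref{imR}, the imaginary part of the left side is $-\pi\int(\Gamma_Ef)^*\,\Gamma_Ef\,d\mu_E$. Hence $\Gamma_Ef=0$ and $R_Ef=G_Ef$. So $(1+VG_E)f=0$, and Lemma~\ref{converge} gives $f=0$.
\epf

\subsection{From the scattering matrix to the Jost data}

Let $V\in\Xx$ be self-adjoint. For small admissible $E$, consider the two maps from $\Yy$ to $\Zz_E$ given by
$$
\Aa_E=\Gamma_E(1+VR_E)^{-1}V,\qquad \Nn_E=\Gamma_E(1+VG_E)^{-1}V .
$$
Then $A_E(\cdot,\xi')=\Aa_Ee_{\xi'}$ is continuous in $\xi'$ with values in $\Zz_E$. Every nonempty open subset of $\Sigma_E$ has positive $\mu_E$-measure. Therefore $\Ss(E)$ determines $\Aa_Ee_{\xi'}$ for all $\xi'\in\Sigma_E$, and with it the operator
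\begin{equation}\label{AP}
\Aa_EP_E\,\phi=\int A_E(\cdot,\xi')\,\phi(\xi')\,d\nu_E(\xi'),\qquad\phi\in\Zz_E .
\end{equation}

\begin{lemma}\label{convert}
For small admissible $E$, the operator $1+\Aa_EP_E$ is invertible on $\Zz_E$, and
$$
(1+\Aa_EP_E)^{-1}=1-\Nn_EP_E,\qquad \Nn_E=(1+\Aa_EP_E)^{-1}\Aa_E .
$$
\end{lemma}

\pf Since $G_E-R_E=P_E\Gamma_E$, the resolvent identity yields
$$
\Aa_E-\Nn_E=\Aa_EP_E\Nn_E=\Nn_EP_E\Aa_E .
$$
Both formulas follow by multiplying out.
\epf

\begin{proposi}\label{StoB}
Let $E_j\to0$ be admissible. Then the matrices $\Ss(E_j)$ with $j$ large determine the Jost data $(B_k)_{k\in\ZM}$, by means of Lemma~{\rm\ref{convert}} and the formulas \eqref{limit} and \eqref{Bformula} below.
\end{proposi}

\pf Fix $\varphi\in\TM$. There are points $\xi_j\in\Sigma_{E_j}$ converging to $(\theta_0,\varphi)$. For $d\geq3$, the numbers $\partial_1t(\theta_0)$ and $\partial_2t(\theta_0)$ are linearly independent over $\RM$. So there are $\theta^{(j)}\to\theta_0$ with $t(\theta^{(j)})e^{\imath\varphi}=E_j/2+\imath/j$, and one can take $\xi_j=(\theta^{(j)},\varphi)$. For $d=2$, the function $p$ takes both signs near each of its zeros, so there are such points on the smooth curves $\{p=E_j\}$. These curves differ from $\Sigma_{E_j}$ only by finite sets.

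By Lemma~\ref{convert}, $\Ss(E_j)$ determines $\Nn_{E_j}e_{\xi_j}$. As maps from $\Xx$ to $L^2(\TM^{d-1},\Mm)^2$, the $\Gamma_E$ are uniformly bounded and tend strongly to $\Gamma_0$, by dominated convergence. Lemmas~\ref{basic} and \ref{converge} therefore give, in this $L^2$-space,
\begin{equation}\label{limit}
F(\varphi):=\lim_{j\to\infty}\Nn_{E_j}e_{\xi_j}=\Gamma_0(1+VG)^{-1}Ve_{(\theta_0,\varphi)} .
\end{equation}
By \eqref{sheet}, the $k$th Fourier coefficient of $F$ is $\Gamma_0f^k$. Separating even and odd layers with the help of \eqref{zeta0}, one finds
\begin{equation}\label{Bformula}
\widehat B_k=\tfrac12\big(F_k^++F_k^-,\;\zeta\,(F_k^+-F_k^-)\big),\qquad (F_k^+,F_k^-)=\int_\TM e^{-\imath k\varphi}F(\varphi)\,d\varphi ,
\end{equation}
which proves the claim.
\epf

\section{Layer stripping}\label{sec-L}

Self-adjointness is not needed in this section. For $V\in\Xx$, define operators on $\Bb^2$ by
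$$
D_j=I_jV_jJ\,\Pi_{j-1},\qquad M_k(V)=\lim_{N\to\infty}(1+D_{k+1})(1+D_{k+2})\cdots(1+D_N).
$$
The product converges in norm because $\|D_j\|\leq c\|V_j\|_\Bb$. It involves only the layers of $V$ strictly above $k$. With the notation $\|V\|_{>k}=\sum_{j>k}\|V_j\|_\Bb$, one has $\|M_k(V)\|\leq e^{c\|V\|_{>k}}$. Replacing the factors one at a time gives
\begin{equation}\label{Mlip}
\|M_k(V)-M_k(V')\|\leq c\,e^{c\|V\|_{>k}+c\|V'\|_{>k}}\,\|V-V'\|_{>k}.
\end{equation}

\begin{proposi}[Inversion formula]\label{inversion}
For every $V\in\Xx$ and $k\in\ZM$,
\begin{equation}\label{inv}
V_k=\overline\chi\;\Pi_k\,M_k(V)\,B_k,\qquad \|B_k\|\leq e^{c\|V\|}\|V_k\|_\Bb .
\end{equation}
\end{proposi}

\pf Set $\beta_j=\sum_{l\leq j}I_lf^k_l$. Proposition~\ref{jost} shows that $\beta_k=I_k(\chi V_k)$. For $j>k$, Eq.~\eqref{G2} gives $f^k_j=V_ju^k_j=-V_jJ\Pi_{j-1}\beta_{j-1}$, that is,
$$
\beta_j=(1-D_j)\beta_{j-1}.
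$$
As $\beta_j\to B_k$, the bound follows. Now $\Pi_{j-1}I_j=0$ implies $D_j^2=0$, so $1+D_j$ is the inverse of $1-D_j$. Hence $\beta_k=(1+D_{k+1})\cdots(1+D_N)\beta_N$ for all $N>k$. In the limit, $I_k(\chi V_k)=M_k(V)B_k$. It remains to apply $\Pi_k$ and to use $|\chi|=1$.
\epf

Formula \eqref{inv} expresses each layer of $V$ through the Jost data and the layers above it. There is no top layer to start from, but the summability of the $\|B_k\|$ makes up for this.

\begin{proposi}\label{lip}
If $\|V\|,\|V'\|\leq\rho$, then
$$
\|V-V'\|\leq\exp\big(c\rho+c\rho\,e^{3c\rho}\big)\sum_{k\in\ZM}\|B_k-B_k'\| .
$$
\end{proposi}

\pf Put $\sigma_k=\|V-V'\|_{>k}$ and $\gamma_k=c\,e^{2c\rho}\|B'_k\|$. Then $\sum_k\gamma_k\leq c\rho\,e^{3c\rho}$ by \eqref{inv}. Moreover,
$$
V_k-V'_k=\overline\chi\,\Pi_k\big[M_k(V)(B_k-B'_k)+(M_k(V)-M_k(V'))B'_k\big].
$$
Together with \eqref{Mlip}, this implies
$$
\sigma_{k-1}\leq e^{c\rho}\|B_k-B'_k\|+(1+\gamma_k)\,\sigma_k .
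$$
Iteration over $-N<k\leq N$ leads to
$$
\sigma_{-N}\leq e^{\sum_k\gamma_k}\Big(e^{c\rho}\sum_k\|B_k-B'_k\|+\sigma_N\Big).
$$
As $N\to\infty$, one has $\sigma_N\to0$ and $\sigma_{-N}\to\|V-V'\|$.
\epf

\begin{theo}[Reconstruction]\label{reconstruct}
Let $\|V\|\leq\rho$, and let $(B_k)$ be the Jost data of $V$. For $N\in\NM$ define $V^N\in\Xx$ by $V^N_k=0$ for $|k|>N$ and by the finite recursion
$$
V^N_k=\overline\chi\;\Pi_k\,M_k(V^N)\,B_k,\qquad k=N,N-1,\ldots,-N .
$$
There is a constant $C=C(c,\rho)$ such that $\|V^N-V\|\leq C\sum_{|k|>N}\|V_k\|_\Bb$ for all large $N$.
\end{theo}

\pf Let $\tau=\sum_{|k|>N}\|V_k\|_\Bb$, $\sigma_k=\|V^N-V\|_{>k}$ and $\gamma_k=c\,e^{c(2\rho+1)}\|B_k\|$. The number $C_1=\exp(\sum_k\gamma_k)$ is bounded in terms of $c$ and $\rho$. Take $N$ so large that $C_1\tau\leq1$. Clearly $\sigma_N\leq\tau$. If $|k|\leq N$ and $\sigma_k\leq1$, then $\|V^N\|_{>k}\leq\rho+1$, so \eqref{Mlip} and \eqref{inv} give $\sigma_{k-1}\leq(1+\gamma_k)\sigma_k$. By downward induction,
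$$
\sigma_{k-1}\leq\tau\prod_{j=k}^N(1+\gamma_j)\leq C_1\tau\leq1,\qquad |k|\leq N .
$$
Adding the layers $k<-N$ yields $\|V^N-V\|\leq(C_1+1)\tau$.
\epf

\section{Proof of uniqueness and stability}\label{sec-P}

\noindent{\bf Proof} of Theorem~\ref{unique}. (i) By Proposition~\ref{StoB}, $V$ and $V'$ have the same Jost data. Proposition~\ref{lip} then gives $V=V'$.

(ii) Choose $r$ so close to $2$ that both potentials lie in $\Xx$. Let $E$ be small and admissible, let $\phi$ be bounded, and set $f=(1+VR_E)^{-1}V\int e_\xi\phi\,d\mu_E$. Then $f=Vu$ with $u$ bounded, so $|f(n)|\leq C|V(n)|$. Hence $f$ belongs to the space named in Proposition~\ref{stationary}; under the second condition in \eqref{decay} this uses $\alpha>\frac{d+1}{2}$. The truncations of $f$ to large balls converge to $f$ both in that space and in $\Xx$. So $R_Ef$ and the restriction of $\widehat f$ to $\Sigma_E$ have the same meaning in the two settings. It follows that $\Ss(E)$ agrees with the fiber of $W_+^*W_-$ for almost all small $E$, and likewise for $V'$. Thus $\Ss(E)=\Ss'(E)$ for almost all small $E$, and (i) applies.
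\epf

\noindent{\bf Proof} of Theorem~\ref{stable}. The index $E=0$ is dropped. By \eqref{sheet},
$$
[\![A-A']\!]=\sup_{\xi'\in\Sigma}\|(\Aa-\Aa')e_{\xi'}\|_r+\sum_k\|(\Aa-\Aa')s^k\|_r .
$$
Since $G_0=G$, one has $\Nn s^k=\Gamma f^k$. So \eqref{Bformula} gives $\|B_k-B'_k\|\leq2\|(\Nn-\Nn')s^k\|_r$. Lemma~\ref{convert} implies
$$
\Nn-\Nn'=(1-\Nn P)(\Aa-\Aa')(1-P\Nn').
$$
By Proposition~\ref{jost}, both $\|\Nn\|$ and $\sum_k\|\Nn's^k\|_r$ are at most $2\rho\,e^{c\rho}$. By \eqref{AP}, $\|(\Aa-\Aa')P\|\leq C[\![A-A']\!]$. Summing over $k$ yields $\sum_k\|B_k-B'_k\|\leq C[\![A-A']\!]$, and Proposition~\ref{lip} gives the first claim.

For the converse, use the identity
$$
\Aa-\Aa'=\Gamma(1+VR)^{-1}(V-V')\big(1-R(1+V'R)^{-1}V'\big).
$$
By Proposition~\ref{exist}, the two inverses are uniformly bounded for $V$ and $V'$ near any given self-adjoint potential. There one obtains $\|\Aa-\Aa'\|\leq C\|V-V'\|$ and
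$$
\|(\Aa-\Aa')s^k\|_r\leq C\big(\|V_k-V'_k\|_\Bb+\|V-V'\|\,\|V'_k\|_\Bb\big).
$$
Summation over $k$ completes the argument.
\epf

\begin{rem}\label{center}
{\rm Let $\delta>0$. Since $p(\theta,\varphi+\pi)=-p(\theta,\varphi)$, some neighborhood of $(0,\pi)$ contains no difference $\xi-\xi'$ with $p(\xi)=p(\xi')$ and $|p(\xi)|\geq\delta$. Let $v\neq0$ be a real function whose Fourier transform is smooth and supported in this neighborhood. It decays faster than any power. For $d\geq3$ and small $\lambda$, the potential $\lambda v\one$ has amplitude $O(\lambda^2)$ uniformly in $|E|\geq\delta$. So no Lipschitz estimate holds for data taken away from the band center. Furthermore, self-adjointness enters Theorem~\ref{unique}(i) only through the existence of $\Ss(E_j)$. Without self-adjointness, uniqueness itself fails away from the band center. Indeed, if $V$ is $v$ times a nonzero matrix of square zero, then $VR_EV=0$, and $\Ss(E)=1$ for all admissible $E$ with $|E|\geq\delta$.}
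\hfill$\diamond$
\end{rem}

\appendix

\section{Appendix}

The first lemma rests on the classical formula for the density of a planar random walk with three steps, see \cite{BSWZ}. Integrals over real intervals are taken with Lebesgue measure.

\begin{lemma}\label{walk}
For $d\geq3$ and $1\leq s<2$, one has $\sup_{E\in\RM}\|1/w_E\|_{L^s(\TM^{d-1})}<\infty$.
\end{lemma}

\pf The function $|t|^2$ has the same law as $|a|^2$, where $a$ is a sum of $d$ independent uniform points of the unit circle. It suffices to show that this law has a density $h$ lying in every $L^q$ with $q<\infty$. Indeed, H\"older's inequality then bounds $\int_0^{d^2}|4\lambda-E^2|^{-s/2}h(\lambda)\,d\lambda$ uniformly in $E$. By rotation invariance, $h\in L^q$ if and only if $a$ has a density in $L^q(\CM)$. This property is preserved by convolution with a probability measure, so one may assume $d=3$.

The squared length $u$ of the sum of two steps has density $\pi^{-1}(u(4-u))^{-1/2}$. Given $u$, one has $|a|^2=u+1+2\sqrt u\cos\omega$ with $\omega$ uniform. Hence, for $0<y<3$,
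$$
h(y^2)=\frac{1}{\pi^2}\int_{u_1}^{u_2}\frac{du}{\sqrt{u\,(u-u_1)(u_2-u)(u_3-u)}},
$$
where $u_1=(1-y)^2$, and $u_2\leq u_3$ are the numbers $4$ and $(1+y)^2$. Note that $u_3-u_2\geq|1-y|$. For $|1-y|\geq\frac12$, the factors $u$ and $u_3-u$ are bounded below, so $h$ is bounded. For $|1-y|<\frac12$, one has $2\leq u_2-u_1\leq4$. For small $\epsilon>0$, the inequalities
$$
u\geq u_1^{2\epsilon}(u-u_1)^{1-2\epsilon},\qquad u_3-u\geq(u_3-u_2)^{2\epsilon}(u_2-u)^{1-2\epsilon}
$$
then give $h(y^2)\leq C_\epsilon|1-y|^{-3\epsilon}$, as required.
\epf

\begin{lemma}\label{plane}
Let $d=2$. For $0<|E|\leq1$ there are finite complex measures $\nu_E$ on $\Sigma_E$ such that the kernels $G_E(n)=R_E(n)+\int e_\xi(n)\,d\nu_E(\xi)$ are bounded uniformly in $n$ and $E$, and converge pointwise to the kernel of $G$ as $E\to0$.
\end{lemma}

\pf Here the original coordinates $n=(n_1,n_2)$ are more convenient, and all kernels are treated as scalars. By \eqref{G}, $G(n)=(-1)^{n_1-1}$ if $|n_2|<n_1$ and $n_1+n_2$ is odd, and $G(n)=0$ otherwise. The map $g(n)\mapsto-(-1)^{n_1+n_2}\overline{g(n)}$ fixes $G$ and exchanges $R_E$ with $R_{-E}$. It also exchanges superpositions of plane waves over $\Sigma_E$ and over $\Sigma_{-E}$. So let $E>0$.

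Put $\lambda=E-2\cos\omega$. Write $\lambda=2\cos\kappa$ with $0<\kappa<\pi$ if $\lambda<2$, and $\lambda=2\cosh\eta$ with $\eta>0$ if $\lambda>2$. Fourier transformation in $n_2$ gives
$$
R_E(n)=\int_{\lambda<2}\frac{\imath\,e^{\imath(\omega n_2-\kappa|n_1|)}}{2\sin\kappa}\,\frac{d\omega}{2\pi}-Y_E(n),\qquad
Y_E(n)=\int_{\lambda>2}\frac{e^{\imath\omega n_2-\eta|n_1|}}{2\sinh\eta}\,\frac{d\omega}{2\pi},
$$
where $\omega$ runs over one period. Choose $\xi_E\in\Sigma_E$ such that $e_{\xi_E}(n)\to(-1)^{n_2}$ as $E\to0$. This is possible because the limit is a plane wave at a saddle point of $p$ with energy $0$. Define $\nu_E$ by
$$
\int e_\xi(n)\,d\nu_E(\xi)=\frac14\,e_{\xi_E}(n)-\int_{\lambda<2}\frac{\imath\,e^{\imath(\omega n_2+\kappa n_1)}}{2\sin\kappa}\,\frac{d\omega}{2\pi}.
$$
This is a finite measure. It is carried by $\Sigma_E$, whose complement in $\{p=E\}$ is finite. Then $G_E=1_{\{n_1>0\}}X_E-Y_E+\frac14e_{\xi_E}$, where, since $\kappa$ is even in $\omega$,
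$$
X_E(n)=\int_{\lambda<2}e^{\imath\omega n_2}\,\frac{\sin\kappa n_1}{\sin\kappa}\,\frac{d\omega}{2\pi}=\int_{\lambda<2}\frac{\sin(\kappa n_1+\omega n_2)}{\sin\kappa}\,\frac{d\omega}{2\pi}.
$$

Consider $Y_E$ first. With $\tau=2\cos(\omega/2)$, one has $4\sinh^2\eta=(E-\tau^2)(\lambda+2)$. As $E\to0$, the set $\{\lambda>2\}$ shrinks to $\omega=\pi$, and $\eta\to0$. The total mass of $d\omega/(4\pi\sinh\eta)$ stays bounded and tends to $\frac14$. So $Y_E$ is uniformly bounded and $Y_E(n)\to\frac14(-1)^{n_2}$, which cancels the limit of $\frac14e_{\xi_E}$. For $n_1>0$, the quotient $\sin\kappa n_1/\sin\kappa$ converges boundedly to
$$
(-1)^{n_1-1}\sum_{l=0}^{n_1-1}e^{\imath(n_1-1-2l)\omega},
$$
so that $X_E(n)\to G(n)$.

It remains to bound $X_E$ uniformly. Set $v=\frac12(\pi-\kappa-\omega)$, $y=\frac12(\pi-\kappa+\omega)$ and $\epsilon=E/4$, with $|\omega|<\pi$. The integration is then over the curve $\sin v\sin y=\epsilon$ in the triangle $v,y>0$, $v+y<\pi$. The phase is $\pi n_1-(n_1+n_2)v-(n_1-n_2)y$. The lines $v=y$, $v=\frac\pi2$ and $y=\frac\pi2$ cut the curve into four arcs, related by the symmetries $v\leftrightarrow y$ and $v\mapsto\pi-v$. Up to a sign and the factor $1/2\pi$, each arc contributes an integral
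$$
\int_{v_0}^{\pi/2}\frac{\sin\psi(v)}{\sin v\,\cos y(v)}\,dv,\qquad \psi(v)=av+b\,y(v).
$$
Here $a,b\in\ZM$, $y(v)=\arcsin(\epsilon/\sin v)$ and $v_0=\arcsin\sqrt\epsilon\leq\frac\pi6$. As $y\leq v_0\leq v$, the weight is $1/v+O(1)$. Thus it suffices to bound $\int_{v_0}^1\sin\psi\,\frac{dv}{v}$ for $(a,b)\neq(0,0)$.

On $[v_0,1]$, the function $y$ is comparable to $\epsilon/v$. The function $-y'=\tan y\cot v$ is decreasing and comparable to $\epsilon/v^2$. In particular, $\psi'$ is monotone. Let $Z_j$ be the contribution of $[2^{-j-1},2^{-j}]\cap[v_0,1]$, and put $a_j=|a|2^{-j}$ and $b_j=|b|\epsilon2^j$. Clearly
$$
|Z_j|\leq C\min\{1,a_j+b_j\}.
$$
Fix a large absolute constant $C_0$. The number of $j$ with $C_0^{-1}b_j\leq a_j\leq C_0b_j$ is uniformly bounded. For all other $j$ one has $|\psi'|\geq C^{-1}2^j(a_j+b_j)$ on the interval. An integration by parts, using the monotonicity of $\psi'$, then gives $|Z_j|\leq C/(a_j+b_j)$. For these $j$, therefore,
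$$
|Z_j|\leq C\big(\min\{a_j,a_j^{-1}\}+\min\{b_j,b_j^{-1}\}\big).
$$
The sum over $j$ is bounded independently of $a$, $b$ and $\epsilon$.
\epf

The last statement is the stationary representation of the scattering operator from trace class and smooth scattering theory. See \cite{Yaf} for the general theory and \cite{BSa,IK} for the lattice. It is used only for Theorem~\ref{unique}(ii).

\begin{proposi}\label{stationary}
Let $V$ be self-adjoint. Suppose that either $V\in\ell^1$, or $|V(n)|\leq C(1+|n|)^{-\alpha}$ with $\alpha>1$. Then $W_\pm$ exist and are complete. For almost every $E$ and every $\phi\in L^2(\Sigma_E,\mu_E;\CM^L)$, the equation
$$
f+VR_Ef=V\int e_\xi\,\phi(\xi)\,d\mu_E(\xi)
$$
has exactly one solution in $\ell^1$ in the first case, and in $(1+|n|)^{-s}\ell^2$, with $s$ slightly larger than $\frac12$, in the second case. The fiber of $W_+^*W_-$ at $E$ maps $\phi$ to $\phi-2\pi\imath\,\widehat f\,|_{\Sigma_E}$, where $\widehat f$ is the Fourier transform of $f$ on $\TM^d$.
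\end{proposi}

\end{document}
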